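# Elastic Anisotropy and Nematic Ordering: Critical Behavior for Arbitrary Frank Constant Ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nematic with strongly suppressed disclinations can disorder continuously into a topologically ordered fluid. We determine the critical behavior at this transition for any ratio of the splay and twist constants, in $d=4-\epsilon$ dimensions. The flow of the ratio is found in closed form through three loops. It carries every finite ratio to the Heisenberg fixed point, but so slowly that a material displays exponents set by its own value of $K_1/K_2$. The previously predicted logarithmic approach of $K_1$ to $K_2$ does not occur. Nor do bend and twist merge quickly: $K_3/K_2$ is a universal function of $K_1/K_2$, which we calculate.

## I. Introduction and Results

Lammert, Rokhsar and Toner [1] showed that a nematic (*N*) can pass continuously into an isotropic phase with topological order (*T*). The same authors [2] worked out the observable signatures. Their lattice model is invariant under separate rotations of spin and space, so its *N/T* transition has Heisenberg exponents. A real nematic is invariant only under joint rotations, and its Frank constants $K_1$ (splay), $K_2$ (twist) and $K_3$ (bend) typically differ by factors of order one. The predictions apply to a real material only if this anisotropy renormalizes to zero.

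Reference [2] describes the anisotropy $\Delta=K_1/K_2-1$ by
$$d\Delta/d\ell=-\omega\Delta-c\Delta^2,$$
with the known eigenvalue $\omega\simeq\epsilon^2/108$ [3]. The coefficient $c$ was left uncalculated, and global stability was assumed. Supposing the second term to dominate, the authors obtained $\Delta\sim1/|\ln|t||$, where $t$ is the reduced temperature. They also argued that $K_3/K_2$ tends rapidly to one.

Other work covers three special values of the anisotropy:

- At equal stiffnesses, the nematic order parameter is now understood to scale as the rank-two tensor of the Heisenberg model [4]. This replaces the exponent $2\beta_H$ of Ref. [2]. The eigenvalue $\omega$ belongs to the well studied operator spectrum of that model [5].
- Infinite splay stiffness gives the dipolar fixed point [6,7].
- Infinite transverse stiffness gives the $(\nabla\phi)^4$, or gradient, theory [8,9].

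Slow drifts of exponents caused by anisotropic dispersion were discussed for cubic crystals by Nattermann and Trimper [10]. One-loop flows of other vector theories with two kinetic terms appear in Ref. [11]. We know of no calculation of the flow connecting the three fixed points, or of the Frank constants along it. This paper supplies both.

We study a $d$-component field with Hamiltonian
$$
\mathcal H=\int d^dx\Big[\frac{c_T}2(\partial_iS_j)^2+\frac{c_L-c_T}2(\nabla\cdot\mathbf S)^2+\frac r2S^2+\frac u8S^4\Big],\tag{1}
$$
and use the variables
$$
\kappa=\frac{c_L}{c_T},\qquad z=\frac{1-\kappa}{1+(d-1)\kappa},\qquad D=3+7z^2 .\tag{2}
$$
The dipolar, Heisenberg and gradient theories lie at $z=-1/(d-1)$, $0$ and $1$. To lowest order $\kappa=K_1/K_2$. The correlation length is $\xi=e^\ell$.

The results are listed first and derived afterwards. They are expansions in $\epsilon$, exact in $z$, and they hold once the ordinary transient in $u$ has decayed.

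**1. Flow of the anisotropy.** Through three loops,
$$
\frac{d\ln\kappa}{d\ell}=\frac{\epsilon^2z}{3D^2}\Big[(1-z)(1+11z^2)+\epsilon\,\Phi(z)+O(\epsilon^2)\Big],\tag{3}
$$
where
$$
\begin{aligned}
\Phi&=(1-z)(1+11z^2)\big(2\psi-\tfrac14\big)-\frac{1-7z+215z^2-353z^3}{12}-\frac{(1-z)\,\Xi}{18D},\\
\psi&=\frac58+\frac{z^2(1005+114z+2805z^2+318z^3+2408z^4)}{18D^3},\\
\Xi&=18-9z-228z^2+217z^3-274z^4 .
\end{aligned}\tag{4}
$$

**2. Global stability.** Every $0<\kappa<\infty$ flows monotonically to $\kappa=1$. The third loop is needed for this conclusion, because the two-loop term vanishes at $z=1$.

**3. Splay constant.** The missing coefficient is
$$c=\epsilon^2/216+O(\epsilon^3).\tag{5}$$
It is as small as $\omega$, so there is no logarithmic regime. Asymptotically $\Delta\propto|t|^{\nu\omega}$. At every anisotropy,
$$
\left|\frac{d\ln(K_1/K_2)}{d\ln\xi}\right|\le\frac{20}{867}\epsilon^2+O(\epsilon^3).\tag{6}
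$$

**4. Bend and twist constants.** With $\rho=(K_2/K_1)^{1/2}$,
$$
\frac{K_3}{K_2}=1+\epsilon\,\frac{(1-\rho)(37+141\rho+47\rho^2+15\rho^3)}{45(1+\rho)^2(17+2\rho^2+5\rho^4)}+O(\epsilon^2).\tag{7}
$$
This relation contains no material parameter. Bend is stiffer than twist exactly when splay is. The two differences decay with the same small exponent, and
$$
\lim_{t\to0^-}\frac{K_3-K_2}{K_1-K_2}=\frac{\epsilon}{36}+O(\epsilon^2).\tag{8}
$$

**5. Optical and magnetic response.** Define local exponents by $\xi\sim|t|^{-\nu}$, by $Q_0\sim|t|^{\beta_Q}$ for the birefringence, and by $I\sim t^{-\gamma_Q}$ for the singular depolarized scattering at $q\to0$ in the *T* phase. Then $K_i\sim|t|^{(d-2)\nu}$, and the Freedericksz threshold of a cell much thicker than $\xi$ behaves as $H_F\sim|t|^{-\zeta}$. To first order in $\epsilon$,
$$
\nu=\frac12+\frac{3(1+3z^2)}{8D}\epsilon,\quad
\beta_Q=1-\frac\epsilon6,\quad
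\gamma_Q=\frac{3+10z^2}{3D}\epsilon,\quad
\zeta=\frac{3+z^2}{24D}\epsilon .\tag{9}
$$
At this order $z=(K_2-K_1)/(K_2+3K_1)$ is directly measurable.

## II. Fluctuations Near *N/T* Transition

Near this transition disclination loops stay small, so the director can be replaced by a vector $\mathbf S$, with $Q_{ij}=S_iS_j-\delta_{ij}S^2/d$ [1]. Consider an achiral material with short-range forces. Equation (1) then contains every term that is even in $\mathbf S$, invariant under joint rotations, and not irrelevant at $d=4$.

We use dimensional regularization and decompose diagrams into spherical harmonics, in the spirit of Ref. [12]. Normalize $\mathbf S$ so that $1/c_T=1-z$ and $1/c_L=1+(d-1)z$. The critical propagator is then
$$
G(\mathbf k)=\hat G/k^2,\qquad \hat G=1+zM(\hat k),\qquad M(\hat n)=d\,\hat n\hat n-1 .
$$

For a harmonic $\mathcal Y_l$ of even degree, the Fourier transform of $x^{\alpha-d}\mathcal Y_l(\hat x)$ is $\varphi_l(\alpha)k^{-\alpha}\mathcal Y_l(\hat k)$, with
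$$
\varphi_l(\alpha)=(-1)^{l/2}\pi^{d/2}2^\alpha\frac{\Gamma\big((l+\alpha)/2\big)}{\Gamma\big((l+d-\alpha)/2\big)}.\tag{10}
$$
For $l>0$ we have $\varphi_l/\varphi_0=r_l\alpha(1+h_l\alpha+\cdots)$. At $d=4$,
$$
r_2=-\tfrac14,\quad h_2=\tfrac14,\qquad r_4=\tfrac1{12},\quad h_4=\tfrac{11}{12}.
$$
Let $S_d$ be the area of the unit sphere. Equation (10) gives
$$
G(\mathbf x)=Cx^{2-d}A,\qquad A=1-vM(\hat x),\qquad v=\frac{d-2}2z,\qquad C=\frac1{(d-2)S_d}.
$$

Four-index tensors will act on symmetric matrices $X$. The vertex is $uV$, where $V(X)=2X+(\mathrm{tr}X)1$. We write $(A\otimes A)(X)=AXA$. For any such operator $O$, the crossed operator is $\widetilde O(X)_{ac}=O_{ab,cd}X_{bd}$. Angle brackets denote averages over directions.

Split $P=A\otimes A$ into harmonics $P_0+P_2+P_4$. The isotropic part is $P_0=1+v^2W$, where $W=\langle M\otimes M\rangle$. Its eigenvalues on the unit matrix and on traceless matrices are
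$$
p_S=1+(d-1)v^2,\qquad p_Q=1+\frac{d-2}{d+2}v^2 .
$$
By (10), the one-loop bubble is
$$
\Pi(\mathbf k)=b\,k^{-\epsilon}\big[P_0/\epsilon+R(\hat k)+O(\epsilon)\big],\qquad R=r_2P_2+r_4P_4,\tag{11}
$$
where $b=\epsilon C^2\varphi_0(\epsilon)\simeq1/8\pi^2$. We subtract $bP_0/\epsilon$ with its full dependence on $d$. This fixes the renormalization scheme used below.

## III. Quartic Coupling and Relevant Fields

Let $r$ be a symmetric matrix. Its traceless part is the field conjugate to $Q$, such as a magnetic field produces. The potential $U(\mathbf S)$ has Hessian $U''=r+\frac u2V(\mathbf{SS})$. Define $\tau=be^{\epsilon\ell}/\epsilon$ and the dimensionless coupling $g=\epsilon\tau u/2$.

At one loop,
$$dU/d\tau=-\tfrac14\mathrm{tr}[U''P_0(U'')].$$
Hence $du/d\tau=-a_1u^2/2$, with
$$
a_1=\frac{(d+2)^2p_S+4(d-1)p_Q}{d}=4D-\epsilon\Big(1+\frac{119}3z^2\Big)+O(\epsilon^2).\tag{12}
$$

Two diagrams enter at the next order. The chain of two bubbles is reproduced by iterating the one-loop equation. The other diagram is
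$$\frac{u^2}4\,\mathbf S\cdot\int_k\widetilde{V\Pi V}\,(GU''G)\,\mathbf S .$$
To find its overall pole, subtract the inner bubble and restrict the outer integral to $k>e^{-\ell}$. Since $S_d/(2\pi)^d=b\,[1-\epsilon/2+O(\epsilon^2)]$, the result is
$$
g^2\Big(1-\frac\epsilon2\Big)\,\mathbf S\cdot\Big\langle\Big[-\frac{C_0}{2\epsilon^2}+\frac{r_2C_2+r_4C_4}{2\epsilon}\Big](\hat GU''\hat G)\Big\rangle\mathbf S,\qquad C_l=\widetilde{VP_lV}.
$$

Now
$$(1-\epsilon/2)\langle\hat G\otimes\hat G\rangle=P_0-\tfrac\epsilon2(1-z^2W)+O(\epsilon^2).$$
The double pole proportional to $C_0P_0$ completes the iteration of the one-loop equation. The remaining simple pole adds $g^2\,\mathbf S\cdot\Theta(U'')\mathbf S$ to $dU/d\ell$, where
$$
\Theta=\tfrac12C_0(1-z^2W)+\big\langle(r_2C_2+r_4C_4)(\hat G\otimes\hat G)\big\rangle\tag{13}
$$
may be evaluated at $d=4$. Its two eigenvalues, found in the Appendix, are
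$$
\theta_S=9+18z^2+12z^3-63z^4,\qquad
\theta_Q=5+\tfrac{70}3z^2-\tfrac{20}3z^3-\tfrac{97}{27}z^4 .\tag{14}
$$

Let $\eta$ be the anomalous dimension that maintains our normalization of $\mathbf S$. The flow of the coupling, and the eigenvalues of temperature and of the tensor field, are
$$
\begin{aligned}
d\ln g/d\ell&=\epsilon-a_1g+6(\theta_S+\theta_Q)g^2-2\eta,\\
y_t&=2-(d+2)p_S\,g+2\theta_Sg^2-\eta,\\
y_Q&=2-2p_Q\,g+2\theta_Qg^2-\eta .
\end{aligned}\tag{15}
$$

## IV. Longitudinal and Transverse Stiffnesses

Through three loops, two diagrams renormalize $c_T$ and $c_L$. The first is a bubble closed by a third line, with weight $-u_0^2/6$. The second is a chain of two bubbles closed by a line, with weight $u_0^3/4$. Here $u_0$ is the bare coupling.

Transform $\Pi V\Pi$ back to real space. The degree-$L$ part of $P_lVP_{l'}$ acquires the factor $\varphi_l(\epsilon)\varphi_{l'}(\epsilon)/\varphi_L(2\epsilon)$. Associate the distance $x$ with $\ell$ through
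$$
e^{\epsilon\ell}=\chi x^\epsilon,\qquad \chi=\frac{\varphi_0(\epsilon)}{2\varphi_0(2\epsilon)}=1+O(\epsilon).
$$
The chain then equals
$$C^2x^{\epsilon-d}\,\tau\,[P_0VP+PVP_0+\epsilon Y+O(\epsilon^2)],$$
with
$$
Y=\sum_{L=2,4}\Big[\frac{(RVR)_L}{r_L}-h_L\,(P_0VP_L+P_LVP_0)\Big].\tag{16}
$$

In the terms $P_0VP$ and $PVP_0$, closing the diagram attaches three identical lines to the isotropic tensor $VP_0V$. Only its fully symmetric part, $(a_1/3)V$, survives. These terms therefore replace $u_0^2$ in the first diagram by $u_0^2-a_1\tau u_0^3$, which is $u^2$ to this order. All poles are thereby absorbed, and the self-energy at $x\ne0$ is
$$
\Sigma(\mathbf x)=-\tfrac12u^2C^3x^{6-3d}\big[A\,\mathrm{tr}A^2+2A^3-g\,\widetilde{VYV}(A)\big].
$$

Write the bracket as $\mathcal A+\mathcal BM$. Using $M^2=(d-2)M+d-1$ and the Appendix, we find
$$
\begin{aligned}
\mathcal A&=d+2+(d-1)(d+6)v^2-2(d-1)(d-2)v^3+96gzY_1,\\
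\mathcal B&=-(d+6)v+6(d-2)v^2-(3d^2-7d+6)v^3-g\big[(32-48z)Y_1-\tfrac{80}3zY_2\big],
\end{aligned}\tag{17}
$$
where
$$
Y_1=\tfrac19z(1-z)(9-9z+16z^2),\qquad Y_2=\tfrac13z^2(1-z)(7-11z).\tag{18}
$$

The running stiffnesses follow by integrating $-\frac12(\mathbf k\cdot\mathbf x)^2\Sigma$ up to the distance $x(\ell)$. We need
$$
b\chi=C^2S_d[1+O(\epsilon^2)],\qquad
\langle(\hat k\cdot\hat x)^2M(\hat x)\rangle=\frac{2M(\hat k)}{d(d+2)}.
$$
The fractional growth rates of $c_T$ and $c_L$ are then
$$
\begin{aligned}
\eta_T&=\frac{d-2}d\,g^2\,(1-z)\Big[\mathcal A-\frac{2\mathcal B}{d+2}\Big],\\
\eta_L&=\frac{d-2}d\,g^2\,[1+(d-1)z]\Big[\mathcal A+\frac{2(d-1)\mathcal B}{d+2}\Big].
\end{aligned}\tag{19}
$$
Expanding their difference, with $v=(1-\epsilon/2)z$, gives
$$
\frac{d\ln\kappa}{d\ell}=\frac{16}3g^2z\Big[\Big(1-\frac\epsilon4\Big)(1-z)(1+11z^2)-\frac{\epsilon}{12}(1-7z+215z^2-353z^3)-\frac29g(1-z)\,\Xi\Big].\tag{20}
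$$
Keeping $\mathrm{tr}\,\hat G=d$ requires
$$
\begin{aligned}
\eta&=\eta_T+\frac{1+(d-1)z}{d}(\eta_L-\eta_T)\\
&=g^2(3+14z^2-4z^3+31z^4-44z^5)+O(\epsilon^3).
\end{aligned}\tag{21}
$$

## V. Approach to the Heisenberg Fixed Point

The coupling $g$ relaxes at a rate of order $\epsilon$, whereas $z$ moves at a rate of order $\epsilon^2$. Critical trajectories therefore collapse onto a curve
$$
g=\frac{\epsilon}{4D}\big[1+\epsilon\psi(z)+O(\epsilon^2)\big].\tag{22}
$$
Along this curve, to leading order,
$$
\frac{d\ln g}{d\ell}=-\frac{14z}D\frac{dz}{d\ell},\qquad
\frac{dz}{d\ell}=-\frac14(1-z)(1+3z)\frac{d\ln\kappa}{d\ell}.
$$
This drift is of the same order as the two-loop terms in (15) and must be kept. Equating the terms of order $\epsilon^2$ gives
$$
16D^2\psi=4D\Big(1+\frac{119}3z^2\Big)+6(\theta_S+\theta_Q)-\frac{2\eta}{g^2}-\frac{56z^2(1-z)^2(1+3z)(1+11z^2)}{3D}.
$$
The solution is the function $\psi$ in (4). Inserting (22) into (20) yields Item 1.

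The three fixed points test the calculation. Equations (15), (19), (21) and (22) give:

| Fixed point | $1/\nu$ | $\eta$ |
|---|---|---|
| Heisenberg | $2-\frac12\epsilon-\frac18\epsilon^2$ | $\frac1{48}\epsilon^2+\frac5{288}\epsilon^3$ |
| Dipolar | $2-\frac9{17}\epsilon-\frac{1441}{14739}\epsilon^2$ | $\frac{20}{867}\epsilon^2+O(\epsilon^3)$ |
| Gradient | $2-\frac35\epsilon+\frac{11}{150}\epsilon^2$ | $\frac1{25}\epsilon^3$ |

The first row is the standard $O(n)$ result at $n=4-\epsilon$. The second agrees with Ref. [6]. The third agrees with $\eta$ in Ref. [8], and with the two-loop equations of Ref. [9] for a single scalar field.

To establish Item 2, take $-\frac12\le z\le1$. This covers all $\kappa$ for $0<\epsilon\le1$. On this interval $\psi\ge\frac58$, and
$$
\Xi=18-9z-z^2(228-217z+274z^2)\le27\le9D .
$$
It follows that
$$
(1-z)(1+11z^2)+\Phi\ \ge\ \frac{17-11z+z^2(49+89z)}{12}\ \ge\ \frac12 .
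$$
The first term on the left is nonnegative. Hence the two calculated terms in the bracket of (3) sum to at least $\epsilon/2$.

At higher orders the diagrams are polynomial in $z$, and solving for (22) divides only by powers of $D\ge3$. The overall factor $z$ in (3) persists, because $z=0$ has the larger symmetry. The remainder in the bracket is thus $O(\epsilon^2)$ uniformly in $z$. For small $\epsilon$, therefore, $d\ln\kappa/d\ell$ has the sign of $1-\kappa$ everywhere. The truncated flow retains this property all the way to $\epsilon=1$.

Expanding (3) about $\kappa=1$ gives, at leading order,
$$
\frac{d\Delta}{d\ell}=-\frac{\epsilon^2}{108}\Big(\Delta+\frac{\Delta^2}2+\cdots\Big),
$$
which is (5). The next order gives $\omega=\frac{\epsilon^2}{108}(1+\frac56\epsilon)$.

For the bound (6), note that $(1+11z^2)/D^2$ increases with $z^2$ up to its maximum at $z^2=19/77$, where it is below $1/6$. The coefficient of $\epsilon^2$ in (3) is therefore below $1/72$ for $z\ge0$. For $z<0$ its magnitude is largest at the dipolar end, where it equals $20/867$. This completes Item 3.

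## VI. Frank Constants in the Nematic Phase

Stop the flow where $|r|=1$, and rescale the field so that $c_T=1$. In this section $\rho=\kappa^{-1/2}$ and $f=\rho^2-1$. Then $G=(1+f\hat p\hat p)/p^2$, and the loop parameter is
$$
\lambda=\frac{u}{32\pi^2}=\frac{g(1-z)^2}{2}=\frac{\epsilon}{17+2\rho^2+5\rho^4}.\tag{23}
$$

Put $\mathbf S=S_0\mathbf n(\mathbf x)$. Relaxation of the amplitude affects only terms with four gradients. At tree level $K_1=\kappa S_0^2$ and $K_2=K_3=S_0^2$. The one-loop shift of $S_0$ cancels from the ratios of these constants.

The Hessian $U''=m^2\mathbf{nn}$, with $m^2=uS_0^2$, has rank one. Up to a constant, the one-loop free energy is therefore $\frac12\mathrm{Tr}\ln(m^{-2}+\mathbf n\cdot G\cdot\mathbf n)$. Tilt $\mathbf n$ from its mean direction $\hat e$ towards $\hat x$ by a small angle $\vartheta$, and define
$$
h=G_{ee},\qquad w=G_{xe},\qquad \mathcal T=(m^{-2}+h)^{-1}.
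$$
The coefficient of $\frac12|\vartheta_{\mathbf q}|^2$ is
$$
\int_p\Big\{\mathcal T(\mathbf p)\big[G_{xx}(\mathbf p+\mathbf q)-h(\mathbf p)\big]-\tfrac12\mathcal T_+\mathcal T_-(w_++w_-)^2\Big\},
$$
where $\pm$ denotes the argument $\mathbf p\pm\mathbf q/2$. It vanishes at $q=0$ by rotation invariance. With primes denoting derivatives along $\mathbf q$, its quadratic term is
$$
\frac{q^2}2\int_p\big[\mathcal TG_{xx}''-\mathcal T^2ww''+\mathcal T^3w^2h''-\mathcal T^4w^2h'^2\big].
$$
Splay, twist and bend correspond to $\mathbf q$ along $\hat x$, along a third axis $\hat y$, and along $\hat e$.

Let $\mu=\hat p\cdot\hat e$, $\sigma=1-\mu^2$ and $s=1+f\mu^2$. The radial integrals give $\delta K_i=\lambda S_0^2k_i$, where
$$
k_i=\Big\langle\Big(\frac2\epsilon-\ln s\Big)G_{xx}''-\frac{ww''}s+\frac{w^2h''}{2s^2}-\frac{w^2h'^2}{3s^3}\Big\rangle_{p=1}.\tag{24}
$$
The pole multiplies an average that vanishes at $d=4$. It contributes $1$ to $k_1$, and $1+f/3$ to each of $k_2$ and $k_3$.

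In the other terms we may set $d=4$. The measure is $(2/\pi)\sqrt\sigma\,d\mu$. At fixed $\mu$, the averages of $p_x^2$, $p_x^2p_y^2$ and $p_x^4$ are $\sigma/3$, $\sigma^2/15$ and $\sigma^2/5$. After this partial average, $\sqrt\sigma\,G_{xx}''=\partial_\mu(\mu\sigma^{3/2}\Lambda_i)$, with
$$
\Lambda_1=\tfrac23(1-f)+\tfrac45f\sigma,\qquad\Lambda_2=\tfrac23+\tfrac4{15}f\sigma,\qquad\Lambda_3=-2-\tfrac43f\sigma .
$$
Integration by parts turns the logarithmic term into $2f\langle\mu^2\sigma\Lambda_i/s\rangle$.

Define $\Omega=\frac43(13/s+2/s^2+1/s^3)$. The last three terms of (24) sum to $w^2=f^2p_x^2\mu^2$ times
$$
\begin{aligned}
&\frac{10}s+\frac1{s^2}-p_x^2\Omega&&\text{(splay)},\\
&\frac2s+\frac1{s^2}-p_y^2\Omega&&\text{(twist)},\\
&\frac{22}{3s}+\frac1{s^2}+\frac{8+f(4-s)}{3s^3}-\mu^2\Omega&&\text{(bend)}.
\end{aligned}
$$

The identities $f\mu^2=s-1$ and $f\sigma=\rho^2-s$ reduce everything to the averages $X_j=\langle\mu^2\sigma/s^j\rangle$. These follow from $\langle1/s\rangle=2/(1+\rho)$ by polynomial division and differentiation in $f$:
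$$
X_0=\frac18,\quad X_1=\frac{1+3\rho}{4(1+\rho)^3},\quad X_2=\frac1{(1+\rho)^3},\quad X_3=\frac{3+\rho}{4\rho(1+\rho)^3}.
$$
Collecting terms,
$$
\begin{aligned}
k_1&=1+\tfrac f{15}\big[28X_0+2fX_1-(3\rho^2+1)X_2-4\rho^2X_3\big],\\
k_2&=1+\tfrac f3+\tfrac f{45}\big[28X_0+(38+2\rho^2)X_1+(7\rho^2-11)X_2-4\rho^2X_3\big],\\
k_3&=1+\tfrac f3-\tfrac f9\big[28X_0+(14+2\rho^2)X_1+\rho^2(\rho^2-5)X_2-4\rho^4X_3\big].
\end{aligned}
$$

The ratio $K_3/K_2=1+\lambda(k_3-k_2)$ is Eq. (7). Near $\kappa=1$ we have $\lambda=\epsilon/24$ and $k_3-k_2=\frac23(\kappa-1)$, which gives (8). The power counting of Ref. [2] correctly removes the bare difference between bend and twist. Fluctuations at the scale $\xi$ regenerate that difference from the surviving splay anisotropy.

Similarly, $K_1/K_2=\kappa[1+\lambda(\rho^2k_1-k_2)]$, or
$$
\frac{K_1}{K_2}=\kappa\Big[1+\lambda\frac{(\rho-1)(28+54\rho+79\rho^2+43\rho^3+21\rho^4+15\rho^5)}{45(1+\rho)^2}\Big].\tag{25}
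$$
Together, (3) and (25) determine the drift of the measured ratio through order $\epsilon^3$.

## VII. Birefringence, Light Scattering and Freedericksz Threshold

The stopping condition $|r(\ell)|=1$ gives the local exponent $\nu=1/y_t$. The singular free energy density is $\xi^{-d}$ times a function of $z$ and of the rescaled tensor field. That field grows as $\exp\int y_Q\,d\ell$. One derivative with respect to it gives $Q_0$, and two give $I$. The stiffnesses scale as $\xi^{2-d}$, by the Josephson argument also used in Ref. [2].

Because $dz/d\ell=O(\epsilon^2)$, the $z$ dependence of the amplitudes does not affect exponents at first order. Using $H_F\propto(K_i/Q_0)^{1/2}$, we obtain
$$
\beta_Q=\nu(d-y_Q),\qquad\gamma_Q=\nu(2y_Q-d),\qquad\zeta=\tfrac12\nu(2-y_Q).
$$
Equations (15) and (22) give
$$
y_t=2-\frac{3(1+3z^2)}{2D}\epsilon,\qquad y_Q=2-\frac{3+z^2}{6D}\epsilon ,
$$
and Item 5 follows. The anisotropy cancels from $\beta_Q$ at this order.

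## VIII. Conclusion

Near four dimensions, the critical *N/T* transition is asymptotically of Heisenberg type at any finite elastic anisotropy, as Ref. [2] assumed. The approach to that limit differs from the one proposed there. The three Frank constants fall onto a universal curve and then move along it very slowly.

For illustration, put $\epsilon=1$ in the leading term of (6). A thousandfold increase of $\xi$ then changes $K_1/K_2$ by less than 20%. Such numbers are only indicative: the next order is comparable at $\epsilon=1$, and an expansion cannot exclude additional fixed points at $d=3$. The most direct test is Eq. (7), which requires only the three Frank constants at a single temperature near the transition.

## Appendix

Here we evaluate (13) and (16) at $d=4$. Define
$$
\begin{aligned}
J(X)&=(\mathrm{tr}X)1,& E(X)&=(\mathrm{tr}X)M+\mathrm{tr}(MX)1,\\
F(X)&=MX+XM-\tfrac12E(X),& H&=M\otimes M-W-\tfrac12E .
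\end{aligned}
$$
The operators $E$ and $F$ are harmonics of degree two. The operator $H$ is the traceless part of $16\hat n\hat n\hat n\hat n$ and has degree four.

Symmetric matrices split into four subspaces: multiples of $1$, multiples of $M$, the matrices $\hat n\mathbf a+\mathbf a\hat n$ with $\mathbf a\perp\hat n$, and the traceless transverse matrices. Their dimensions are $1,1,3,5$. On them the eigenvalues are
$$
V:(6,2,2,2),\quad W:(3,\tfrac13,\tfrac13,\tfrac13),\quad F:(0,4,2,-2),\quad H:(0,\tfrac{20}3,-\tfrac{10}3,\tfrac23).
$$
Also $E(1)=4M$ and $E(M)=12\cdot1$, while $E$ annihilates the other two subspaces. In this notation
$$
P_2=-zF-\tfrac12z(1-z)E,\qquad P_4=z^2H,
$$
and $\hat G\otimes\hat G$ is $P$ with $z\to-z$.

Crossing acts by
$$
\tilde1=\tfrac12(1+J),\quad\tilde J=1,\quad\tilde E=F+\tfrac12E,\quad\tilde F=\tfrac12E,\quad\tilde H=H .
$$
Hence
$$
C_0=2p_QJ+9p_S+p_Q,\qquad C_2=z(3z-5)E-6z(1-z)F,\qquad C_4=4z^2H .
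$$

An averaged operator is fixed by its trace and by its diagonal element on the unit matrix. The eigenvalues on the unit matrix and on traceless matrices are therefore
$$
\langle E^2\rangle:(48,\tfrac{16}3),\qquad\langle F^2\rangle:(0,\tfrac{16}3),\qquad\langle H^2\rangle:(0,\tfrac{80}9).
$$
Mixed products average to zero. Equation (13) becomes
$$
\begin{aligned}
\theta_S&=(9+15z^2)(1-3z^2)-6z^2(3z-5)(1+z),\\
\theta_Q&=(5+\tfrac{41}3z^2)(1-\tfrac13z^2)-\tfrac23z^2(3z-5)(1+z)+8z^2(1-z)+\tfrac{80}{27}z^4,
\end{aligned}
$$
which is (14).

For (16), let $\simeq$ denote equality up to multiples of $1$ and $J$. The eigenvalues above give
$$
\begin{gathered}
EVE\simeq24(F+H),\quad F^2\simeq F+H,\quad FH\simeq\tfrac53F+3H,\quad H^2\simeq5F+\tfrac73H,\\
EF+FE=4E,\qquad EH+HE=\tfrac{20}3E .
\end{gathered}
$$
With $R=\frac14zF+\frac18z(1-z)E+\frac1{12}z^2H$, these imply
$$
RVR\simeq z^2\Big[\frac{(1-z)(9+5z)}{36}E+\frac{9-11z+8z^2}{18}F+\frac{27-27z+22z^2}{54}H\Big].
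$$
Anticommuting with $P_0V$ multiplies $E$ by $6p_S+2p_Q$, and multiplies $F$ and $H$ by $4p_Q$. Thus $Y=Y_1(E+F)+Y_2H$, with the coefficients (18). Finally,
$$
\widetilde{VYV}=Y_1(8E+12F)+4Y_2H .
$$
Applying this operator to $A=1-zM$ gives the terms proportional to $g$ in (17).
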